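\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\e}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title[A short proof of local smoothing estimates]{A short proof of local smoothing estimates for fractional Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reprove the local smoothing theorem of Gan, Oh and Wu, in a slightly wider range and without the polynomial method. The only deep result we quote is $\ell^2$ decoupling.
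\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge3$ and a positive number $\alpha\ne1$, and put $m=n-1$. The fractional Schr\"odinger evolution of a Schwartz function $g$ on $\R^m$ is
\[
e^{it(-\Delta)^{\alpha/2}}g(x)=\int_{\R^m}\widehat g(\xi)\,e(x\cdot\xi+t|\xi|^\alpha)\,d\xi,\qquad e(s)=e^{2\pi is}.
\]
Its critical regularity in the Bessel potential spaces $W^{\beta,p}$ is $\beta_c=\alpha\big(m(\frac12-\frac1p)-\frac1p\big)$.

\begin{conjecture}[Local smoothing]
If $p>\frac{2n}{n-1}$ and $\beta>\beta_c$, then
\begin{equation}\label{ls}
\big\|e^{it(-\Delta)^{\alpha/2}}g\big\|_{L^p(\R^m\times[0,1])}\lesssim\|g\|_{W^{\beta,p}(\R^m)}.
\end{equation}
\end{conjecture}

Gan, Oh and Wu \cite{GOW} proved \eqref{ls} for $p\ge p_n$, provided that $\alpha>1$ or $n=3$. Here $p_n$ is the restriction exponent obtained by Hickman and Zahl \cite{HZ}:
\begin{equation}\label{pn}
p_n=2+\min_{2\le k\le m}\max\Big\{\frac{6}{2m+(k-1)\prod_{i=k}^{m}\frac{2i}{2i+1}},\ \frac4{2n-k}\Big\}.
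\end{equation}
Thus $p_3=13/4$ and $p_4=14/5$.\footnote{For $n=4$ the table in \cite{HZ} also quotes the value $2+\frac{1407}{1759}$, due to Hickman and Rogers. It does not come from \eqref{pn}, and neither the proof in \cite{GOW} nor the one below reaches it.} Set
\[
\kappa=\tfrac43\quad(m=2),\qquad \kappa=\max\Big\{\frac{m+1}2,\frac{4m+1}7\Big\}\quad(m\ge3),\qquad \bar p_n=2+\frac4{m+\kappa}.
\]
Then $\bar p_3=16/5$, and $\bar p_n=2+\min\{\frac8{3n-2},\frac{28}{11n-10}\}$ for $n\ge4$.

\begin{theorem}\label{main}
Suppose that $\alpha>1$, or that $n=3$ and $0<\alpha<1$. Then \eqref{ls} holds whenever $p\ge\bar p_n$ and $\beta>\beta_c$. Moreover, $\bar p_n\le p_n$ for every $n\ge3$.
\end{theorem}

The proof in \cite{GOW} rests on iterated polynomial partitioning \cite{G1,G2,HZ}, the nested polynomial Wolff axioms \cite{Z}, and, for $\alpha<1$, the lemmas of Guo and Oh \cite{GO}. It also needs the decoupling theorem \cite{BD}, to pass from $k$-broad to linear estimates. Of these tools we keep only decoupling, and for $\alpha<1$ not even that.

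We follow the scheme of Wang and Wu \cite{WW}, in which refined decoupling and a two-ends incidence bound are joined by Wolff's induction on scales \cite{W2}. Sun and Tan \cite{ST} have applied it to \eqref{ls} for $\alpha>1$, quoting both ingredients. They obtain the better exponent $22/7$ for $n=3$, but do not reach $p_n$ for $4\le n\le11$. Here the ingredients are proved, in the following forms.

Refined decoupling is due to Guth, Iosevich, Ou and Wang \cite{GIOW} and to Du and Zhang. We state it with one weight for each cap, a device that also appears in \cite{Lossless}. It then follows from \cite{BD} without pigeonholing. The $L^2$ consequence that we use is that of Carbery, Iliopoulou and Wang \cite{CIW}.

The incidence bound comes from three entropy inequalities. They encode Bourgain's bush \cite{B}, Wolff's hairbrush \cite{W1} with C\'ordoba's planar count, and the sums and differences argument of Katz and Tao \cite{KT}; for entropy in this context see \cite{GR}. Katz and Tao already combined the last two arguments to bound Hausdorff dimension. We need a combination with good dependence on the density of the shading.

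For $\alpha<1$ we use bilinear refined decoupling, found by Demeter and Wu \cite{DW} for the hyperbolic paraboloid and extended by Guo, Liu and Xi \cite{GLX}. We give a direct proof from the observation in \cite{DW} that transversal caps interact along a curved direction; compare also \cite{Elem}. The reduction to the bilinear case is modelled on the work of Buschenhenke, M\"uller and Vargas \cite{BMV}.

We do not claim the best available range. A proof of local smoothing for the wave equation has been announced in \cite{OAI}. It gives the case $\alpha=2$, through restriction and \cite{R}. For other $\alpha$, passing through $L^p_xL^2_t$ bounds as in \cite{LRS} gives $p\ge2+\frac2{n-2}$. This is wider than our range for $n\ge7$ and misses $p_n$ for $n\le5$. None of it is used here.

\medskip
\noindent{\bf Organization of the paper.} Section 2 contains the standard reductions. Section 3 derives an estimate for broad functions from a decoupling hypothesis and an incidence bound, and Section 4 proves that bound. Sections 5 and 6 verify the hypothesis and finish the cases $\alpha>1$ and $\alpha<1$. The appendix checks that $\bar p_n\le p_n$.

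\medskip
\noindent{\bf Notation.}
\begin{itemize}
\item Constants in $\lesssim$ may depend on $n$, $\alpha$, the small parameter $\e$, and bounds for the derivatives of the phase. Constants in $O(\e)$ depend only on $n$. The exponent $M$ is as large as we please.
\item The spectrum of a function is the support of its Fourier transform. The centre of a cube $q$ is $\xi_q$. We suppress the rounding of scales that makes grids nested.
\end{itemize}

\section{Preliminaries}

\subsection{Some reductions}
Let $h$ be smooth and real on a ball in $\R^m$. For $f$ with spectrum well inside that ball, put
\[
Uf(x,t)=\int\widehat f(\xi)\,e(x\cdot\xi+th(\xi))\,d\xi .
\]
With a smooth frequency cutoff inserted, the kernel of $U$ at time $t$ has $L^2$ norm $O(1)$ and decays rapidly for $|x|\gg1+|t|$. So its $L^1$ norm is $O((1+|t|)^{m/2})$.

\begin{theorem}\label{local}
Let $\alpha,n$ be as in Theorem \ref{main}, $h=|\xi|^\alpha$ and $p=\bar p_n$. If $f$ has spectrum in $\{\frac12\le|\xi|\le2\}$ and $R\ge1$, then
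\begin{equation}\label{loc}
\|Uf\|_{L^p(\R^m\times[R,2R])}\lesssim R^{m(\frac12-\frac1p)+O(\e)}\|f\|_p .
\end{equation}
\end{theorem}

This implies \eqref{ls}. The kernel bound gives \eqref{loc} for $p=\infty$, so interpolation gives it for all $p\ge\bar p_n$. The same bound handles $0\le t\le1$, and a dyadic sum replaces $[R,2R]$ by $[0,R]$. Rescaling with $R=2^{j\alpha}$ bounds the left side of \eqref{ls} by $2^{j(\beta_c+O(\alpha\e))}\|g\|_p$ when $g$ has frequencies $\sim2^j$. These bounds sum for $\beta>\beta_c$, and the low frequency part has a uniformly integrable kernel.

From now on $p=\bar p_n$. Note that
\begin{equation}\label{num}
\frac p{p-2}=\frac{n+1}2+\frac\kappa2 .
\end{equation}

\subsection{Wave packet decomposition}
Let $R^\e\le r=N^2\le R$ and $I=[t_I,t_I+r]\subset[R,2R]$. Choose a real $\psi\in C_c^\infty((-1,1)^m)$ with $\sum_{k\in\Z^m}\psi(\xi-k)^2=1$. For $T=(\theta,a)\in N^{-1}\Z^m\times\frac N2\Z^m$ put
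\[
\widehat\varphi_T(\xi)=(N/2)^{m/2}\psi(N(\xi-\theta))\,e(-a\cdot\xi-t_Ih(\xi)),\qquad \ell_T(t)=a-(t-t_I)\nabla h(\theta).
\]
Fourier series give $f=\sum c_T\varphi_T$ with $c_T=\langle f,\varphi_T\rangle$, and the $\varphi_T$ obey Bessel's inequality. Integration by parts gives
\begin{equation}\label{decay}
|U\varphi_T(x,t)|\lesssim N^{-m/2}\Big(1+\frac{|x-\ell_T(t)|}{N+|t-t_I|/N}\Big)^{-M}.
\end{equation}
A term of size $O(R^{-M}\|f\|_2)$ is called \emph{negligible}. We identify $T$ with the tube $\{t\in I,\ |x-\ell_T(t)|\le N^{1+\e}\}$. At a point of $\R^m\times I$, the tubes missing that point contribute negligibly to $Uf$.

At time zero, $\varphi_T$ is concentrated within distance $\rho=RN^{\e-1}$ of its \emph{base point} $y_T=\ell_T(0)$. So for a cube $B$ of side at least $\rho$ and any set $\W$ of tubes we have, up to negligible errors,
\begin{equation}\label{base}
\sum_{y_T\in B}|c_T|^2\lesssim\|f\|_{L^2(3B)}^2,\qquad
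\Big\|\sum_{T\in\W}c_T\varphi_T\Big\|_{L^2(B)}^2\lesssim\sum_{T\in\W,\ y_T\in3B}|c_T|^2 .
\end{equation}
With $B$ running over a grid of cubes of side $\rho$, define
\[
\|f\|_{[r]}=\Big(\sum_B|B|^{1-\frac p2}\|f\|_{L^2(B)}^p\Big)^{1/p}+R^{-m}\|f\|_2 .
\]
The last term absorbs negligible errors. By H\"older's inequality the first term is at most $\|f\|_p$, and $\|f\|_{[r']}\lesssim\|f\|_{[r]}$ for $r'\le r$.

\subsection{Weights}
Let $\Box$ be a symmetric convex body in $\R^n$, with norm $|\cdot|_\Box$. A positive function $W$ is \emph{slow} on $\Box$ if $W(z+z')\lesssim(1+|z'|_\Box)^CW(z)$ for some $C$, which may depend on $\e$. Sums and real powers of slow functions are slow. Convolution with a nonnegative Schwartz function turns a slow function into a comparable one with spectrum in the dual body. We use
\[
\Box(\xi,d)=\{(x,t):|x+t\nabla h(\xi)|\le N,\ |t|\le N/d\},
\]
whose dual is essentially $\{(\zeta,s):|\zeta|\le1/N,\ |s-\zeta\cdot\nabla h(\xi)|\le d/N\}$.

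\begin{definition}
A \emph{system} at scale $N$ consists of finitely many Schwartz functions $u_\theta$ and integrable weights $w_\theta\gtrsim|u_\theta|^2$, indexed by $\theta\in N^{-1}\Z^m$. We require that $w_\theta$ be slow on $\Box(\theta,1/N)$, and that $u_\theta$ have spectrum in $\{|\xi-\theta|\lesssim N^{-1},\ |s-h(\xi)|\lesssim N^{-2}\}$.
\end{definition}

Write $u_q,w_q$ for the sums over $\theta\in q$, omitting empty sums, and $u,w$ for the full sums. If $q$ lies within $O(d)$ of $\xi$ and $d\ge1/N$, then $w_q$ is slow on $\Box(\xi,d)$. In particular $w$ is comparable to a constant on each cube $Q$ of side $N$, and local $L^2$ orthogonality gives
\begin{equation}\label{orth}
\int_Q|u|^2\lesssim\int_Qw .
\end{equation}

A finite set $\W$ of tubes yields a system. Take a Schwartz function $\chi$ with compact spectrum and $\chi\ge1$ on $[0,1]$. Summing over the $T\in\W$ with frequency $\theta$, put
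\begin{equation}\label{sys}
\begin{aligned}
u_\theta&=\chi\Big(\frac{t-t_I}r\Big)\sum c_TU\varphi_T,\\
w_\theta&=N^{-m}\sum|c_T|^2\Big(1+\frac{|x-\ell_T(t)|}N+\frac{|t-t_I|}r\Big)^{-M}.
\end{aligned}
\end{equation}
Then $|u_\theta|^2\lesssim w_\theta$ by \eqref{decay} and Cauchy--Schwarz.

\section{An estimate for broad functions}

\subsection{Broad function}
Let $\cT$ be a finite set and $\mathcal N$ a nonempty family of subsets of $\cT$. In this section functions take values in $\mathbb C^{\cT}$, and Section 2 is applied to each component. Following Guth \cite{G2}, define
\[
\Br_Au(z)=\min_{S_1,\dots,S_A\in\mathcal N}\ \max_{\tau\notin S_1\cup\dots\cup S_A}|u_\tau(z)|,
\]
an empty maximum being zero. Clearly $\Br_Au\le|u|$ and
\begin{equation}\label{subadd}
\Br_{A+A'}(u+u')\le\Br_Au+\Br_{A'}u'.
\end{equation}
For $\alpha>1$ we will take $\#\cT=1$ and $\mathcal N=\{\emptyset\}$, so that $\Br_Au=|u|$.

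Fix sets $\Omega_\tau$, $\tau\in\cT$, whose $\gamma$-neighbourhoods lie well inside the domain of $h$, for some $\gamma>0$. Put $p_c=\frac{2(n+1)}{n-1}$.

\medskip
\noindent{\bf Hypothesis (D).} \emph{For every $\e>0$ and all large $N$, each system whose $\tau$-component involves only frequencies $\theta$ within $\gamma$ of $\Omega_\tau$ satisfies}
\[
\int(\Br_1u)^{p_c}\,w^{1-p_c/2}\lesssim N^{O(\e)}\int w .
\]

\begin{theorem}\label{broad}
Assume (D). There is $A$, depending only on $\e$, such that if each $f_\tau$ has spectrum in $\Omega_\tau$ and $R\ge1$, then
\[
\|\Br_AUf\|_{L^p(\R^m\times[R,2R])}\lesssim R^{m(\frac12-\frac1p)+O(\e)}\|f\|_p .
\]
The constant may depend on $\#\cT$, $\gamma$ and the constants in (D).
\end{theorem}

The geometric input is the next proposition, proved in Section 4.

\begin{proposition}\label{inc}
For each small $\e>0$ there is $\eta>0$ such that the following holds when $\de=1/N$ is small. Let $\mathcal L$ be a set of lines $x=a_\ell+tv_\ell$ whose slopes $v_\ell$ are $\gtrsim\de$-separated points of $[0,1)^m$. Let $P\subset\R^m\times[0,1]$ be finite and $\gtrsim\de$-separated. Suppose that each $\ell$ has a set $Y(\ell)\subset P$ of exactly $\lambda N\ge1$ points within $\de^{1-\e}$ of $\ell$, and that no time interval of length $\de^\e$ contains more than a fraction $\eta$ of $Y(\ell)$. Then
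\[
\#P\ge\de^{O(\e)}\lambda^{1+\kappa/2}N^{1+\kappa-m}\,\#\mathcal L .
\]
\end{proposition}

\subsection{One step of the induction}
We may assume that $R$ is large. Put $S_I=[-R,R]^m\times I$, and let $\cC(r,A)$ be the least constant such that
\[
\|\Br_AUf\|_{L^p(S_I)}\le\cC(r,A)\,R^{m(\frac12-\frac1p)}\|f\|_{[r]}
\]
for all $I\subset[R,2R]$ of length $r$. There will be $O_\e(1)$ steps, each enlarging the spectra by $O(R^{-\e/2})$. Spectra that start within $\gamma/2$ of $\Omega_\tau$ therefore stay within $\gamma$, and we do not track them.

\begin{lemma}\label{step}
Let $R^\e\le r=N^2\le R$, $r'=rN^{-\e}$ and $J=\lceil2/\e\rceil$. Then
\[
\cC(r,A+J)\lesssim(\log R)^2\big(\cC(r',A)+N^{O(\e)}\big).
\]
\end{lemma}

\begin{proof}
Cut $I$ into intervals $I'$ of length $r'$, and each $S_{I'}$ into cubes $Q$ of side $N$. Since $|Uf|\lesssim\|f\|_2$, we can pigeonhole the size of $\Br_{A+J}Uf$ and then the density of its level set in the cubes. This gives a set $X$, covered by a family $\cQ$ of cubes with $|X\cap Q|\sim\nu|Q|$, such that up to a negligible error
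\begin{equation}\label{pig}
\|\Br_{A+J}Uf\|_{L^p(S_I)}\lesssim(\log R)^2|X|^{\frac1p-\frac12}\|\Br_{A+J}Uf\|_{L^2(X)} .
\end{equation}
Discard the tubes that meet no cube of $\cQ$.

Let $\eta$ be given by Proposition \ref{inc} for $2\e$, and put $k=\lceil2/\eta\rceil$. For each tube $T$, count the cubes of $\cQ$ that it meets in each $S_{I'}$. Call the $k$ intervals with the largest counts \emph{heavy} for $T$, and let $\sigma(T)$ be the least of these $k$ counts. For $0\le i<J$, let $\W_i$ be the set of tubes with $N^{i\e}\le\sigma(T)<N^{(i+1)\e}$. Define
\[
f_{I'}=\sum_{T:\ I'\text{ heavy}}c_T\varphi_T,\qquad f_{I',i}=\sum_{T\in\W_i:\ I'\text{ not heavy}}c_T\varphi_T .
\]
A tube with $\sigma(T)=0$ meets $X$ only in its heavy intervals. So by \eqref{subadd}, on $X\cap S_{I'}$ and up to a negligible error,
\[
\Br_{A+J}Uf\le\Br_AUf_{I'}+\sum_i\Br_1Uf_{I',i}.
\]

\emph{The heavy part.} Each tube occurs in only $k$ of the $f_{I'}$. By \eqref{base}, we have $\sum_{I'}\|f_{I'}\|_{L^2(B)}^2\lesssim\|f\|_{L^2(5B)}^2$ for cubes $B$ of side at least $\rho$, up to negligible errors. Also $\sum_{I'}\|f_{I'}\|_2^2\lesssim\|f\|_2^2$. As $p\ge2$, it follows that $\sum_{I'}\|f_{I'}\|_{[r']}^p\lesssim\|f\|_{[r]}^p$. By H\"older's inequality, the $f_{I'}$ contribute to \eqref{pig} at most a constant times $(\log R)^2\cC(r',A)R^{m(\frac12-\frac1p)}\|f\|_{[r]}$.

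\emph{The remaining part.} There are $N^{O(\e)}$ pairs $(I',i)$. It therefore suffices to show, for each of them, that
\begin{equation}\label{light}
\int_{X\cap S_{I'}}(\Br_1Uf_{I',i})^2\lesssim N^{O(\e)}(R^m|X|)^{1-\frac2p}\|f\|_{[r]}^2 .
\end{equation}
Put $\lambda N=\lceil N^{i\e}\rceil$ and $\Sigma=\sum_{T\in\W_i}|c_T|^2$. Let $(u,w)$ be the system \eqref{sys} formed from the tubes of $f_{I',i}$. Let $X^+$ be the union of the cubes of $\cQ$ in $S_{I'}$. Each of these tubes meets at most $\lambda N^{1+\e}$ cubes of $X^+$, so
\[
\int w\lesssim r\Sigma,\qquad\int_{X^+}w\lesssim N^\e\lambda r\Sigma,\qquad\int_{X\cap S_{I'}}w\lesssim N^\e\nu\lambda r\Sigma .
\]
By \eqref{orth}, the left side of \eqref{light} is $\lesssim\int_{X^+}w$. By H\"older's inequality it is also at most
\[
\Big(\int(\Br_1u)^{p_c}w^{1-p_c/2}\Big)^{\frac{n-1}{n+1}}\Big(\int_{X\cap S_{I'}}w\Big)^{\frac2{n+1}} .
\]
Using (D), and then a geometric mean with the weights given by \eqref{num}, we bound it by a constant times
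\begin{equation}\label{two}
N^{O(\e)}r\Sigma\min\big\{(\nu\lambda)^{\frac2{n+1}},\lambda\big\}\le N^{O(\e)}\Sigma\,\big(N^{n+1+\kappa}\nu\lambda^{1+\kappa/2}\big)^{1-\frac2p}.
\end{equation}

It remains to bound $\Sigma$. Let $\mathcal B$ be the set of grid cubes of side $\rho$ that contain a base point of $\W_i$. By \eqref{base} and H\"older's inequality,
\begin{equation}\label{mass}
\Sigma\lesssim(\rho^m\#\mathcal B)^{1-\frac2p}\|f\|_{[r]}^2 .
\end{equation}
Choose $\gtrsim\#\mathcal B$ tubes of $\W_i$ with $\rho$-separated base points. On each of them, mark the centres of $\lambda N$ cubes of $\cQ$ in each heavy interval.

Now use the projective map $(x,t)\mapsto(Rx/t,R^2/t)$, as in \cite{T}. It is bi-Lipschitz on $\{|x|\lesssim R,\ R\le t\le2R\}$ and sends $\ell_T$ to a line of slope $y_T/R$. These slopes are bounded and $1/N$-separated. Dilate by $1/r$, and normalize the slopes and times by a bounded affine map. A time interval of length $N^{-2\e}$ meets the images of at most two of the $I'$, so it holds at most a fraction $2/k$ of the marks on a line. Proposition \ref{inc} gives $\#\cQ\gtrsim N^{-O(\e)}\lambda^{1+\kappa/2}N^{1+\kappa-m}\#\mathcal B$. Since $|X|\sim\nu N^n\#\cQ$, this says that
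\[
\rho^m\#\mathcal B\lesssim N^{O(\e)}\frac{R^m|X|}{N^{n+1+\kappa}\nu\lambda^{1+\kappa/2}} .
\]
Together with \eqref{two} and \eqref{mass}, this proves \eqref{light}.
\end{proof}

\subsection{Iteration}
On $S_I$, only the part of $f$ in a ball $B_{CR}$ matters. Bernstein's inequality and Plancherel give
\[
\|Uf(\cdot,t)\|_{L^p([-R,R]^m)}\lesssim\|f\|_{L^2(B_{CR})}+R^{-M}\|f\|_2\lesssim R^{m(\frac12-\frac1p)}\|f\|_{[r]},
\]
so $\cC(r,1)\lesssim r$. Apply Lemma \ref{step} repeatedly, starting from $r=R$ and stopping when $r<R^\e$. This takes $O_\e(1)$ steps and yields $\cC(R,A)\lesssim R^{O(\e)}$ for some $A=A(\e)$.

Finally, let $\psi_\tau$ be a cutoff equal to one on $\Omega_\tau$ and supported within $\gamma/2$ of it. Put $\tilde f_\tau=\psi_\tau(D)(1_{B_{CR}}f_\tau)$. Then $\|\tilde f\|_{[R]}\lesssim\|f\|_{L^p(B_{CR})}$, and on $S_{[R,2R]}$ we have
\[
|Uf-U\tilde f|\lesssim R^{-M}\int|f(y)|(1+|y|/R)^{-M}dy .
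\]
Summing $p$-th powers over translates of $[-R,R]^m$ proves Theorem \ref{broad}.

\section{A proof of the incidence estimate}

\subsection{Reduction to one angle}
An \emph{incidence} is a pair $(\ell,z)$ with $z\in Y(\ell)$. Let $j_0=\lceil1/\e\rceil$. For $0\le j\le j_0$, let $M_j(z)$ be the largest number of lines incident to $z$ whose slopes lie in one cube of the grid $\de^{j\e}\Z^m$. At each $z$, choose $j$ to maximize $\e^{-j}M_j(z)$, and keep only the lines from the corresponding cube. Then keep only the value of $j$ that carries the most incidences, and put $b=j\e$.

At least a fraction $2c:=\e^{j_0}/(j_0+1)$ of the incidences survive. The slope cubes of side $\de^b$ that keep less than a fraction $c$ of their incidences account for at most half of the survivors. Different slope cubes now use disjoint sets of points. So it suffices to treat one of the other cubes: if $G$ is its set of surviving incidences, we must show that $G$ uses at least
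\begin{equation}\label{goal}
\de^{O(\e)}\lambda^{\kappa/2}N^{\kappa-m}\,\#G
\end{equation}
points. We take $\eta=\e^2c$.

\subsection{Entropy}
Write $\lambda=\de^s$, so that $-O(\e)\le s\le1$. Let $(\ell,z)$ be uniformly distributed on $G$. A \emph{random point of a line}, or a \emph{random line through a point}, is drawn from the corresponding conditional law, independently of earlier choices. The times of $z,z_0,\dots$ are $t,t_0,\dots$, and the slopes of $\ell,\ell',\dots$ are $v,v',\dots$.

An event is \emph{likely} if it fails with probability $O(\e)$. Two times are \emph{far} if they differ by at least $\de^\e$. The construction gives two facts.
\begin{enumerate}
\item[(i)] It is likely that $\ell$ is \emph{rich}, meaning that it keeps at least $\e c\lambda N$ incidences. The time of a random point of a rich line is likely to be far from any given time.
\item[(ii)] Unless $b\ge1$, two random lines through $z$ likely have $|v-v'|\ge\de^{b+\e}$. This is because $M_{j+1}(z)\le\e M_j(z)$.
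\end{enumerate}

Let $H$ be Shannon entropy to base $N$. We write $a\preceq a'$ for $a\le a'+O(\e)$, and $\approx$ for equality up to $\de^{1-O(\e)}$. All our random variables take $N^{O(1)}$ values. Conditioning on the indicator of a likely event therefore gives the following rule.
\begin{quote}
If on a likely event the value of $V'$ leaves at most $N^{a+O(\e)}$ possibilities for $V$, then $H(V|V')\preceq a$.
\end{quote}
When $a=0$ we say that $V'$ \emph{determines} $V$. For example, two points of $\ell$ at far times determine $\ell$, because slopes are separated.

Put $\mu=H(\ell|z)$ and $E=H(z)$. By (i), $H(z|\ell)=1-s+O(\e)$. Since $H(\ell)\preceq m(1-b)$,
\begin{equation}\label{E}
E\preceq m(1-b)+1-s-\mu .
\end{equation}
Also $E=\log_N\#G-\mu$, so \eqref{goal} follows from $\mu\preceq m-\kappa+\kappa s/2$. We will prove
\begin{equation}\label{three}
2\mu\preceq m,\qquad2\mu\preceq m-1+2s,\qquad7\mu\preceq3m-1+(m+5)s .
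\end{equation}
For $m=2$, the first two bounds, averaged with weights $\frac13,\frac23$, give what is needed. For $m=3,4$ the second suffices, as $\kappa\ge2$. For $m\ge5$ the third suffices, as $\frac{m+5}7\le\frac\kappa2$.

\subsection{The bush}
Let $V$ be any function of $\ell$, and let $z_1,z_2$ be random points of $\ell$. They determine $\ell$, so
\[
H(\ell|V)+2H(z|\ell)=H(\ell,z_1,z_2|V)\preceq2H(z|V).
\]
Since $H(z|V)=H(\ell|V)+H(z|\ell)-H(\ell|z,V)$, we get
\begin{equation}\label{bush}
2H(\ell|z,V)\preceq H(\ell|V).
\end{equation}
Taking $V$ constant gives the first bound in \eqref{three}.

\subsection{The hairbrush}
Let $z_0$ be a random point of $\ell$, let $\ell'$ be a random line through $z_0$, and let $z_*=(x_*,t_*)$ be a random point of $\ell'$. We claim that
\begin{equation}\label{brush}
H(\ell',z_0\,|\,\ell,z_*)\preceq s+b .
\end{equation}
By (ii), $\ell$ and $\ell'$ likely share at most $N^{b+O(\e)}$ points, so $H(z_0|\ell,\ell')\preceq b$. It remains to show that $H(\ell'|\ell,z_*)\preceq s$.

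Let $(\ell'',z_0'')$ be a conditionally independent copy of $(\ell',z_0)$ given $(\ell,z_*)$. It is likely that $t_0$ and $t_0''$ are far from $t_*$. Since
\[
(t_*-t_0)(v'-v)\approx x_*-a_\ell-t_*v\approx(t_*-t_0'')(v''-v),
\]
the slope $v''$ then lies within $\de^{1-O(\e)}$ of a line through $v'$ that depends only on $v$ and $v'$. At most $2^iN^{O(\e)}$ such slopes have $\de+|v''-v'|\sim2^i\de$. Each of the corresponding lines shares at most $2^{-i}N^{1+O(\e)}$ points with $\ell'$. Summing over $i$, we find
\[
1\succeq H(\ell'',z_*|\ell,\ell')=H(z_*|\ell')+H(\ell'|\ell,z_*),
\]
which proves the claim.

The configuration $\Lambda=(\ell,z_0,\ell',z_*)$ has entropy $H(\ell)+\mu+2(1-s)+O(\e)$. By \eqref{brush}, this is $\preceq H(\ell)+E+s+b$. Now \eqref{E} gives the second bound in \eqref{three}.

\subsection{Sums and differences}
Add random points $z_1$ of $\ell$ and $z_1'$ of $\ell'$, and put $D=(z_1,z_1')$. Call $D$ \emph{generic} if $t_0,t_*,t_1,t_1'$ are pairwise far; this is likely. In that case let $\vartheta=(t_1'-t_*)/(t_1'-t_0)$, and let $\varsigma$ be $\vartheta(t_1-t_0)$ rounded to $\de\Z$. Otherwise put $\varsigma=0$. Let $y$ be $z_*+\varsigma(v,1)$ rounded to $\de\Z^n$. It is a function of $\Omega=(\Lambda,\varsigma)$.

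For generic $D$, the numbers $|\vartheta|$, $|1-\vartheta|$ and $|\varsigma|$ are all $\de^{O(\e)}$, from above and below. Moreover $(1-\vartheta)(t_1'-t_0)=t_*-t_0$, and so
\begin{equation}\label{pivot}
y\approx z_*+\varsigma(v,1)\approx\vartheta z_1+(1-\vartheta)z_1' .
\end{equation}
By the first relation, $(y,z_*)$ determines $\varsigma$ and $\ell$. By the second, $y$ lies near a segment of length $\de^{-O(\e)}$ that depends only on $D$. With \eqref{brush}, we obtain
\begin{equation}\label{ab}
H(\Omega|y)\preceq E+s+b,\qquad H(y,D)\preceq2E+1 .
\end{equation}

Let $D^*=(z_2,z_2')$ be a conditionally independent copy of $D$ given $\Omega$. We claim that
\begin{equation}\label{c}
H(\Omega\,|\,y,D,D^*)\preceq(m+1)s+b .
\end{equation}
Let $V$ be the grid cube of side $\de^{1-2s}$ containing $v$. We first show that $(z_1,z_2)$ determines $V$. Put $d=\de^{2s+C\e}$ with $C$ large. If $d<\de$, then $V$ takes only $N^{O(\e)}$ values, so assume that $d\ge\de$.

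The variable $\varsigma$ takes $N^{1+O(\e)}$ values. So it is likely that its value has conditional probability at least $\de^{1+O(\e)}$ given $\Lambda$, and that $\ell,\ell'$ are rich. In that event, each value of $D^*$ has conditional probability at most $(\lambda N)^{-2}N^{1+O(\e)}=\de^{1-2s-O(\e)}$ given $(\Omega,D)$. For generic $D^*$ and fixed $\Omega$, the time $t_2$ fixes the corresponding $\vartheta$, and hence $t_2'$, up to $\de^{1-O(\e)}$. So at most $dN^{1+O(\e)}$ generic values of $D^*$ have $|t_2-t_1|\le d$. Thus $|t_2-t_1|>d$ is likely, and then $z_1,z_2$ fix $v$ up to $\de^{1-2s-O(\e)}$, as required.

Now \eqref{bush} gives $H(\ell|z_1,V)\preceq\frac12H(\ell|V)\preceq ms$. Next, \eqref{brush} gives $H(\ell',z_0|\ell,z_1')\preceq s+b$. Finally, the time coordinate of \eqref{pivot} recovers $\vartheta$ from $(y,D)$, and with it $t_*$, $z_*$ and $\varsigma$ are determined. This proves \eqref{c}.

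By conditional independence and submodularity,
\[
2H(\Omega,D)-H(\Omega)=H(\Omega,D,D^*)\le2H(y,D)-H(y)+H(\Omega|y,D,D^*).
\]
Here $H(\Omega)-H(y)=H(\Omega|y)$ and $H(\Omega,D)=E+2\mu+3(1-s)+O(\e)$. Inserting \eqref{ab} and \eqref{c} gives
\[
4\mu+6(1-s)\preceq3E+2+(m+2)s+2b .
\]
With \eqref{E}, this is the third bound in \eqref{three}. Proposition \ref{inc} is proved.

\section{A proof for the case $\alpha>1$}

Here $D^2h$ is positive definite. Split $f$ into boundedly many pieces with spectra in small balls, and take $\#\cT=1$, $\mathcal N=\{\emptyset\}$. By Theorem \ref{broad}, we only need to verify (D).

\begin{theorem}[Bourgain and Demeter {\cite[Theorem 1.1]{BD}}]\label{BD}
Let $\cH$ be a positive quadratic form on $\R^m$ with eigenvalues $\sim1$, and let $L\ge1$. Suppose that each $F_j$ has spectrum within $O(L^{-2})$ of the graph of $\cH$ over a ball of radius $O(1/L)$, and that the centres of these balls are bounded and $1/L$-separated. Then
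\[
\Big\|\sum F_j\Big\|_{p_c}\lesssim L^\e\Big(\sum\|F_j\|_{p_c}^2\Big)^{1/2}.
\]
\end{theorem}

Let $L\sim N^\e$ be dyadic. For a dyadic cube $q$ put $\mathcal E(q)=\int|u_q|^{p_c}w_q^{1-p_c/2}$. Suppose that $q$ has side $d\in[L^2/N,L^{-2}]$, and let $q'$ run over its subcubes of side $d/L$.

Tile $\R^n$ by boxes comparable to translates of $\Box(\xi_q,d)$. For a tile with centre $z$, take an adapted Schwartz function $\phi$ that is at least $1$ on the tile and has spectrum in the dual box. The spectrum of $\phi u_{q'}$ lies within $O(d^3+d/N)=O((d/L)^2)$ of the graph of the quadratic Taylor polynomial of $h$ at $\xi_q$. After an affine change of variables, Theorem \ref{BD} and H\"older's inequality give
\[
\|\phi u_q\|_{p_c}^{p_c}\lesssim L^{O(\e)}\,w_q(z)^{\frac{p_c}2-1}\sum_{q'}w_{q'}(z)^{1-\frac{p_c}2}\|\phi u_{q'}\|_{p_c}^{p_c}.
\]
All these weights are slow on $\Box(\xi_q,d)$. Dividing by $w_q(z)^{p_c/2-1}$ and summing over the tiles gives
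\[
\mathcal E(q)\lesssim L^{O(\e)}\sum_{q'}\mathcal E(q').
\]

We use this $O(1/\e)$ times. For the first passage, down to side $L^{-2}$, and the last, down to single frequencies, the triangle inequality and $w_q\ge w_{q'}$ lose only $L^{O(1)}$. Finally $\int|u_\theta|^{p_c}w_\theta^{1-p_c/2}\lesssim\int w_\theta$. This proves (D), and hence Theorem \ref{local} for $\alpha>1$.

\section{A proof for the case $\alpha<1$}

Now $m=2$, $p=16/5$ and $p_c=4$. For a phase with invertible Hessian, put
\[
\Gamma(\xi,\xi')=\langle D^2h(\xi)^{-1}\Delta,\Delta\rangle,\qquad\Delta=\nabla h(\xi)-\nabla h(\xi').
\]
Call $\xi,\xi'$ \emph{transversal} if $|\Gamma(\xi,\xi')|\gtrsim1$ and $|\Gamma(\xi',\xi)|\gtrsim1$.

\begin{proposition}\label{bil}
Suppose that $|\det D^2h|\gtrsim1$, and let $L\sim N^\e$ be dyadic and large. Let $u,u'$ be scalar systems with the same weights. If $q,q'$ are dyadic squares of side $1/L$ with transversal centres, then
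\[
\int|u_q|^2|u'_{q'}|^2w^{-1}\lesssim N^{O(\e)}\int w .
\]
\end{proposition}

We first deduce Theorem \ref{local} from this proposition.

\subsection{Boxes and rescaling}
Let $c=\sqrt{1-\alpha}$. Identify $\R^2$ with $\mathbb C$, and use the coordinates
\[
\xi=\exp\big((a_1-a_2)/c+i(a_1+a_2)\big).
\]
At $\xi=1$, the Hessian of $h=|\xi|^\alpha$ is $\alpha\,\mathrm{diag}(-c^2,1)$. By homogeneity, the vectors $\mathbf e_j=\partial\xi/\partial a_j$ satisfy $D^2h(\mathbf e_j,\mathbf e_j)=0$ everywhere.

Let $A=A(\e)$ be as in Theorem \ref{broad}, and let $K$ be large in terms of $A$. A \emph{box} is a coordinate rectangle that meets the annulus $\frac12\le|\xi|\le2$ and whose sides $l_1,l_2\le K^{-6}$ satisfy $l_1^2\le l_2$ and $l_2^2\le l_1$. Given a box with centre $\xi_0$, substitute $\xi=\xi_0+l_1\zeta_1\mathbf e_1+l_2\zeta_2\mathbf e_2$, subtract the tangent plane from $h$, and divide by $l_1l_2$. Call the resulting phase $\tilde h(\zeta)$.

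The quadratic part of $\tilde h$ is a multiple of $\zeta_1\zeta_2$, and $\max(l_1,l_2)^3\le l_1l_2$. So $\tilde h$ has uniformly bounded derivatives on any fixed ball, and $|\det D^2\tilde h|\sim1$. For the same reason, the normalized coordinates $\tilde a_j=(a_j-a_j(\xi_0))/l_j$ and $\zeta$ are functions of each other with uniformly bounded derivatives.

This substitution turns $[R,2R]$ into $[l_1l_2R,2l_1l_2R]$ and divides $\Gamma$ by $l_1l_2$. The ratio $\|Uf\|_p^p/\|f\|_p^p$ equals $(l_1l_2)^{-1}$ times its rescaled counterpart.

\subsection{Broad function}
By reflection we may assume that $l_1\ge l_2$. Take $\chi\in C_c^\infty((-\frac12,\frac12))$ with $\sum_j\chi(s-j/2)=1$. Decompose a function $f$ with spectrum in the box into \emph{cells} $f_\tau$, $\tau=(j,k)$, using the multipliers
\[
\chi(K\tilde a_1-j/2)\,\chi(K\tilde a_2-k/2).
\]
A \emph{strip} is a column $\{j=\text{const}\}$. If $l_1^2\le K^{-2}l_2$, rows $\{k=\text{const}\}$ also count as strips. Each cell, and the sum over each strip, has spectrum in a box of area at most $l_1l_2/K$. Let $\mathcal N$ consist of the unions of at most ten strips, and let $\Omega_\tau$ be the rescaled cell.

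\begin{lemma}
If $\gamma\ll1/K$, then (D) holds for $\tilde h$, with constants that depend on $K$ but not on the box.
\end{lemma}

\begin{proof}
Suppose that the coordinates of $\xi'$ exceed those of $\xi$ by $(a_1,a_2)$. By homogeneity we may compute at $\xi=1$, and we find that $|\Gamma(\xi,\xi')|\sim|F_+F_-|$, where
\[
F_\pm=c\sin(a_1+a_2)\pm\big(e^{c(a_1-a_2)}-\cos(a_1+a_2)\big).
\]
Put $(a_1,a_2)=(l_1x,l_2y)$ with $|x|,|y|\le2$. Taylor expansion gives
\[
\frac{F_+}{2cl_1}=x+O(K^{-6}),\qquad\frac{F_-}{2cl_2}=y-\vartheta x^2+O(K^{-6}),\qquad\vartheta=\frac{1+c^2}{4c}\,\frac{l_1^2}{l_2}.
\]
Exchanging $\xi$ and $\xi'$ changes the signs of $x$ and $y$. So the rescaled points are transversal, with constants depending on $K$, provided that
\begin{equation}\label{crit}
|x|\ge\tfrac1{3K}\quad\text{and}\quad\big||y|-\vartheta x^2\big|\ge K^{-5}.
\end{equation}

Fix $z$, and call $\tau$ \emph{large} if $|u_\tau(z)|\ge\Br_1u(z)>0$. No ten strips cover the large cells. If two cells have indices differing by at least $3$, then points within $2\gamma$ of them differ by at least $1/(3K)$ in the corresponding normalized coordinate.

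Suppose first that $l_1^2\le K^{-2}l_2$. Removing five columns and five rows around one large cell, we find a second one such that both indices differ by at least $3$. Since $\vartheta=O(K^{-2})$, any two points near these cells satisfy \eqref{crit}.

Otherwise $\vartheta\gtrsim K^{-2}$. Removing five columns twice, we find three large cells whose column indices differ pairwise by at least $3$. Take a point near each, with consecutive gaps $x,x'\ge1/(3K)$ in $\tilde a_1$. If all three pairs violated \eqref{crit}, the triangle inequality in $\tilde a_2$ would give
\[
\vartheta(x+x')^2\le\vartheta x^2+\vartheta x'^2+3K^{-5}.
\]
This is impossible, because $\vartheta xx'\gtrsim K^{-4}$.

For each large $\tau$, some square $q$ of side $1/L$ has $|u_{\tau,q}(z)|\gtrsim L^{-2}\Br_1u(z)$. In both cases, then,
\[
(\Br_1u)^4\lesssim L^8\sum|u_{\tau,q}|^2|u_{\tau',q'}|^2,
\]
where the sum is over $\tau,\tau'$ and the pairs of squares with transversal centres. Proposition \ref{bil} gives (D).
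\end{proof}

\subsection{Broad-narrow reduction}
Let $R$ be large. Let $\cC$ be the least constant such that
\[
\|Uf\|_{L^p(\R^2\times[R,2R])}^p\le\cC\,R^{p-2}(l_1l_2)^{p-3}\|f\|_p^p
\]
whenever the spectrum of $f$ lies in the annulus and in a box with $l_1l_2R\ge K^{-2}$. The kernel bound shows that $\cC$ is finite. After rescaling, it also gives the constant $O_K(1)$ for boxes with $l_1l_2R\le1$.

For the other boxes, remove the $10A$ strips that attain the minimum in $\Br_A$ at a given point. By inclusion and exclusion,
\[
|Uf|\lesssim K^2\,\Br_A\big((Uf_\tau)_\tau\big)+A^2\max_S|Uf_S|,
\]
where $S$ runs over the strips and cells. The multiplier defining $f_S$ may be taken to be a bump function adapted to the box of $S$, so its kernel has $L^1$ norm $O(1)$. These multipliers have bounded overlap. Interpolating between $L^2$ and $L^\infty$ gives $\sum_S\|f_S\|_p^p\lesssim\|f\|_p^p$, uniformly in $K$.

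Apply Theorem \ref{broad} to the first term after rescaling, and the definition of $\cC$ to the second. We get
\[
\cC\le C_{K,\e}R^{O(\e)}+CA^{2p}K^{3-p}\,\cC ,
\]
with $C$ independent of $K$. Since $p>3$, the last term is absorbed for large $K$. Finally, a smooth partition of the annulus into $O_K(1)$ boxes with $l_1=l_2=K^{-6}$ proves Theorem \ref{local} for $\alpha<1$.

\subsection{Proof of Proposition \ref{bil}}
Let $q_0$ be a dyadic square. We make a Whitney decomposition of the pairs of frequencies $\theta,\theta'\in q_0$. Take the largest dyadic $d\ge L/N$ such that the dyadic squares $q\ni\theta$ and $q'\ni\theta'$ of side $d/L$ satisfy $|\xi_q-\xi_{q'}|\ge d$. We call $q\times q'$ a \emph{block} of scale $d$. The blocks are disjoint, and they satisfy $|\xi_q-\xi_{q'}|\sim d$. The pairs in no block have $|\theta-\theta'|\lesssim L/N$, and we call them \emph{close}.

Given a unit vector $\mathbf e$ and a constant $C_1$, call a block \emph{parallel} to $\mathbf e$ if $|(\xi_q-\xi_{q'})\cdot\mathbf e^\perp|\le C_1d/L$. Put
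\[
G_{q_0,\mathbf e}=\sum_{\text{close pairs}}u_\theta\overline{u_{\theta'}}+\sum_{\text{parallel blocks}}u_q\overline{u_{q'}},
\]
and define $G'_{q_0,\mathbf e}$ from $u'$ in the same way.

\begin{lemma}\label{ident}
Let $q,q'$ be dyadic squares of side $d/L\ge1/N$ at distance $O(d)$. Suppose that $\Delta=\nabla h(\xi_q)-\nabla h(\xi_{q'})$ satisfies $|\Delta|\sim d$ and $|\Delta\cdot\mathbf e|\lesssim d/L$. Let $W$ be a slow weight with spectrum in a bounded dilate of the dual of $\Box(\xi_q,d)$. If $C_1$ is large enough, then
\[
\int|u_q|^2|u'_{q'}|^2W=\int G_{q,\mathbf e}\,G'_{q',\mathbf e}\,W .
\]
\end{lemma}

\begin{proof}
Expand the left side into terms $\int u_{\theta_1}\overline{u_{\theta_2}}u'_{\theta_3}\overline{u'_{\theta_4}}W$. Put $h_0(\xi)=h(\xi)-\xi\cdot\nabla h(\xi_q)$ and $\zeta=\theta_1-\theta_2$. A term vanishes unless
\[
\zeta=\theta_4-\theta_3+O(1/N),\qquad h_0(\theta_1)-h_0(\theta_2)=h_0(\theta_4)-h_0(\theta_3)+O(d/N).
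\]
We have $\nabla h_0=O(d/L)$ on $q$ and $\nabla h_0=-\Delta+O(d/L)$ on $q'$. So these conditions force $|\zeta\cdot\Delta|\lesssim|\zeta|d/L+d/N$, and hence $|\zeta\cdot\mathbf e^\perp|\lesssim|\zeta|/L+1/N$. Each of the pairs $(\theta_1,\theta_2)$ and $(\theta_3,\theta_4)$ is therefore close or in a parallel block.
\end{proof}

\begin{lemma}\label{energy}
Let $j\ge0$. Suppose that $q_0$ has side at most $\min\{1/L,L^j/N\}$ and that $|D^2h(\xi_{q_0})(\mathbf e,\mathbf e)|\ge1/C_1$. Then, for large $N$,
\[
\int\frac{|G_{q_0,\mathbf e}|^2}{w_{q_0}}\lesssim_{j,C_1}L^4(\log N)^{2j}\int w_{q_0}.
\]
\end{lemma}

\begin{proof}
We induct on $j$, for all $C_1$ at once. The sum over close pairs is $\lesssim L^2w_{q_0}$, which is acceptable. For $j=0$ there are no blocks. For $j\ge1$ there are $O(\log N)$ scales, and at the cost of $(\log N)^2$ we treat a single scale $d\le1/L$.

Tile the plane by $d\times d/L$ rectangles $\omega$ with long side parallel to $\mathbf e$. Let $G_\omega$ be the sum over the parallel blocks with $\xi_q\in\omega$. Both squares of such a block lie in a bounded dilate $C\omega$. Let $\tilde w_\omega$ be the sum of $w_q$ over the squares $q\subset q_0\cap C\omega$ of side $d/L$. Then $\sum_\omega\tilde w_\omega\lesssim w_{q_0}$, and Cauchy--Schwarz gives
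\[
\frac{|\sum_\omega G_\omega|^2}{w_{q_0}}\lesssim\sum_\omega\frac{|G_\omega|^2}{\tilde w_\omega}.
\]

Fix $\omega$, with centre $\xi_\omega$, and put $\cH=D^2h(\xi_\omega)$. Choose $W\sim1/\tilde w_\omega$ with spectrum in the dual of $\Box(\xi_\omega,d)$. On $C\omega$, the difference between $h$ and its tangent plane at $\xi_\omega$ is $\frac12\cH(\mathbf e,\mathbf e)s^2+O(d^2/L)$, where $s=(\xi-\xi_\omega)\cdot\mathbf e$. After a shear, the $\mathbf e$-component and the vertical component of any frequency of $u_q\overline{u_{q'}}$ are
\[
s_q-s_{q'}+O(d/L)\quad\text{and}\quad\tfrac12\cH(\mathbf e,\mathbf e)(s_q^2-s_{q'}^2)+O(d^2/L).
\]
Adding a frequency of $W$ stays within these errors. Since $|s_q-s_{q'}|\sim d$, the two components fix the block up to $O(1)$ choices. Hence
\[
\int|G_\omega|^2W\lesssim\sum_{\text{blocks}}\int|u_q|^2|u_{q'}|^2W .
\]

Let $\mathbf e'$ be a unit vector orthogonal to $\cH\mathbf e$. For each block here, $\Delta=(s_q-s_{q'})\cH\mathbf e+O(d/L)$. So Lemma \ref{ident} applies with $\mathbf e'$ and a larger $C_1$. Together with Cauchy--Schwarz, it bounds the last sum by
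\[
\int\Big(\sum_q|G_{q,\mathbf e'}|\Big)^2W\lesssim\sum_q\int\frac{|G_{q,\mathbf e'}|^2}{w_q},
\]
where $q$ runs over the squares in $q_0\cap C\omega$. These have side at most $L^{j-1}/N$. Also
\[
|\cH(\mathbf e',\mathbf e')|=|\det\cH|\,|\cH(\mathbf e,\mathbf e)|\,|\cH\mathbf e|^{-2}\gtrsim1,
\]
and $D^2h(\xi_q)=\cH+O(1/L)$. So the induction hypothesis applies to each $q$. Summing over $\omega$ completes the proof.
\end{proof}

To finish, let $q,q'$ be as in Proposition \ref{bil}. Transversality gives $|\Delta|\sim1$. Let $\mathbf e$ be a unit vector orthogonal to $\Delta$. The identity
\[
D^2h(\xi_q)(\Delta^\perp,\Delta^\perp)=\det D^2h(\xi_q)\,\Gamma(\xi_q,\xi_{q'})
\]
shows that $|D^2h(\mathbf e,\mathbf e)|\gtrsim1$ at $\xi_q$, and likewise at $\xi_{q'}$. Apply Lemma \ref{ident} with $d=1$ and $W\sim1/w$. Then apply Cauchy--Schwarz, and Lemma \ref{energy} with $j=O(1/\e)$. This proves Proposition \ref{bil}. \qed

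\section{Appendix: Comparison of the exponents}

We show that for each $k$ the maximum in \eqref{pn} is at least $4/(m+\kappa)$. If $k\ge m+2-\kappa$, its second entry suffices. Otherwise we need
\[
(k-1)\prod_{i=k}^m\frac{2i}{2i+1}\le\frac{3\kappa-m}2 .
\]
Since $(\frac{2i}{2i+1})^2\le\frac i{i+1}$, the product is at most $\sqrt{k/n}$. So it is enough to check that $4k(k-1)^2\le n(3\kappa-m)^2$ for the largest integer $k<m+2-\kappa$. For $m\le8$ the values are as follows.
\[
\begin{array}{c|ccccccc}
m&2&3&4&5&6&7&8\\\hline
k&2&2&3&3&4&4&5\\
4k(k-1)^2&8&8&48&48&144&144&320\\
\lfloor n(3\kappa-m)^2\rfloor&12&36&61&96&155&235&339
\end{array}
\]
For $m\ge9$ we have $k\le(3m+12)/7$ and $3\kappa-m=(5m+3)/7$. The inequality then follows from $67m^3\ge407m^2+1467m+1137$, which holds at $m=9$ and hence for all larger $m$. Thus $\bar p_n\le p_n$, and the proof of Theorem \ref{main} is complete.

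\end{document}
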